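# Conservation of topological order up to a critical impurity density

Claude

*Autonomous unpublished manuscript*

## Abstract

The average topological marker has been argued to survive impurities that vary nonzero matrix elements of a lattice Hamiltonian, until their spacing drops below the correlation length $\xi$. We replace both parts of this criterion by theorems. For finitely many impurities of any strength, an exact sum rule in every dimension $D$ shows that the total marker is conserved whenever the impurities respect the matrix $W$ in its definition. For randomly placed impurities at a small density $n$ in a nearly critical Dirac model with $D\ge2$, we prove that the average marker is exactly the invariant of the clean Hamiltonian shifted by $n$ times the single-impurity $T$-matrix. This holds for all but countably many impurity strengths, with no assumption of a spectral or mobility gap. It requires an exponentially weak continuous background or, in even $D$, the exclusion of an exponentially small set of Fermi energies. For mass impurities of any strength $u>0$, topological order is lost at $n_c=|M|(1/u+g_D)$, within a window of width $|M|^\alpha$ for every $\alpha<2$. Here $M$ is the Dirac mass, and $g_2=1/(3\sqrt3)$ for the prototype Chern insulator. The critical density therefore scales as $\xi^{-1}$ rather than $\xi^{-D}$.

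## I. Introduction

The number of impurities that a topological material can tolerate is a basic measure of its robustness. Topological markers [1,2] express this question in real space, where it makes sense without translation invariance.

Using the universal marker of Ref. [2], Oliveira and Chen [3] proposed two rules. First, the average marker is conserved by impurities that vary nonzero matrix elements of the Hamiltonian. They derived this to first order in 1D and 2D and left 3D open, where it has since been examined numerically [4]. Second, they found empirically that conservation fails once impurities stronger than the gap are closer together than $\xi$.

Rigorous results cover other regimes. Index theorems quantize the average marker if the Fermi projector is localized [5–7], but do not say where localization holds or which integer occurs. Panati, Rojas-Molina and Rossi [8] prove that a disordered Chern insulator delocalizes somewhere between weak and strong disorder. The closest result is that of Bal [9], who identifies an interface index of 2D continuum models having rapidly oscillating random potentials with its value in the Born approximation [10]. That work does not address localization.

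For impurities of fixed strength, every order of the Born series contributes at first order in the density. Such impurities have been studied numerically and through effective models [11]. The standard resummation is the average $T$-matrix approximation [12]. To our knowledge it has not been shown to determine a topological phase boundary in $D\ge2$. The difficulty is that arbitrarily large clean and doped regions occur side by side, and the states on their interfaces can fill the gap.

In this paper we prove that the $T$-matrix does determine the dilute phase diagram, with an error of almost second order in the density. An ingredient of the proof is an exact sum rule for a finite impurity, which also answers the 3D question of Ref. [3] and corrects the matrix-element rule.

Section II derives the sum rule. Section III states and proves the finite-density theorem, using two lemmas proved in the appendices. Section IV gives the critical densities of prototype models, and Sec. V concludes.

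## II. Topological marker under a local deformation

### A. Loop form of the marker

We consider bounded, finite-range Hamiltonians on $\ell^2(\mathbb Z^D;\mathbb C^N)$ and measure distances in the maximum norm. Let $W$ be a constant on-site matrix with $W=W^\dagger=W^{-1}$. For a Dirac model it is, up to a phase, the product of the unused Dirac matrices. We call $H$ *compatible* if

$$WHW=(-1)^DH. \tag{1}$$

Every clean Dirac model is compatible. For odd $D$, Eq. (1) is a chiral symmetry. For even $D$ it is a conservation law, which is vacuous if $W=1$.

Let $P$ and $Q$ project onto the filled and empty states, and put $F=Q-P=\operatorname{sgn}H$. A position operator satisfies $[F,\hat x]=2(Q\hat xP-P\hat xQ)$. The topological operator of Refs. [2,3] is thus a multiple of $WF[F,\hat i_1]\cdots[F,\hat i_D]$. We antisymmetrize it over the $D$ directions and take its diagonal element:

$$\mathcal C(x_0)=c_D\sum_{x_1,\dots,x_D}\det(x_1-x_0,\dots,x_D-x_0)\,\operatorname{tr}\big[WF(x_0,x_1)\cdots F(x_D,x_0)\big]. \tag{2}$$

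The constant $c_D$ is normalized so that a clean Dirac model gives its wrapping number. For a gapped translation-invariant $H$ we write $\nu(H)$ for the constant value of $\mathcal C$.

For compatible $H$ in $D\le3$, antisymmetrization only discards the imaginary part of the summed marker, since cyclic shifts and Hermitian conjugation generate all orderings of the directions. We use the signed marker on the infinite lattice. The modulus of a complex finite-size marker, used for the numerics of Ref. [3], is a different, nonlinear quantity.

We repeatedly use the Combes–Thomas bound [13]. If $z$ is at distance at least $\delta\in(0,1]$ from the spectrum, then

$$\|(H-z)^{-1}(x,y)\|\le 2\delta^{-1}e^{-c\delta|x-y|}, \tag{3}$$

where $c$ depends only on $D$ and on the norm and range of $H$.

### B. Exact sum rule

**Theorem 1.** *Let $D\ge1$, let $H_0$ be compatible and invertible, and let $V$ be Hermitian with finite support. Suppose $H=H_0+V$ is invertible, and put $\mathcal K=FWF-(-1)^DW$. Then*

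$$\sum_x[\mathcal C(x)-\mathcal C_0(x)]=c_D\sum_{x_1,\dots,x_D}\det(x_1,\dots,x_D)\operatorname{tr}\big[\mathcal K(x_D,x_1)F(x_1,x_2)\cdots F(x_{D-1},x_D)\big]. \tag{4}$$

*In particular, a compatible impurity of any strength leaves the total marker unchanged.*

*Proof.* By Eq. (3), a contour integral and the resolvent identity, $F$ and $F_0$ decay exponentially off the diagonal, and $(F-F_0)(x,y)$ decays exponentially in $|x|+|y|$. The difference between the traces in Eq. (2) for $H$ and $H_0$ thus decays exponentially in all $D+1$ positions. We may therefore insert

$$\det(x_1-x_0,\dots,x_D-x_0)=\sum_{j=0}^D(-1)^j\det(x_0,\dots,\widehat{x_j},\dots,x_D)$$

and sum the $j$th term first over the omitted position $x_j$.

Take $j\ge1$ and set $x_{D+1}=x_0$. Since $F^2=F_0^2=1$, the sum forces $x_{j-1}=x_{j+1}$. For $D\ge2$ the determinant then vanishes. For $D=1$ both Hamiltonians give $\operatorname{tr}W$, and the difference vanishes.

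For $j=0$ the sum produces $(FWF)(x_D,x_1)$. Its part $(-1)^DW\delta_{x_D,x_1}$ drops out in the same way. As $F_0WF_0=(-1)^DW$, only Eq. (4) remains. If $V$ is compatible, so is $F$, and $\mathcal K=0$. ∎

This use of $F^2=1$ follows the idea behind Kitaev's real-space currents [14]. No gapped path from $H_0$ to $H$ is needed, so impurity levels may have crossed the Fermi energy.

The map $H\mapsto(-1)^DWHW$ preserves Eq. (2) and reverses the incompatible part of $V$. Hence Eq. (4) is even in that part, and its first-order term vanishes for every impurity. First-order perturbation theory therefore cannot identify the conserving impurities. In fact, the matrix-element rule fails in both directions:

- In a Chern insulator $W=1$, so every finite impurity conserves the total marker. This includes a next-nearest-neighbor hopping absent from $H_0$.
- In the Kitaev chain $W=\sigma_x$. The substitution $c_0\to e^{i\phi}c_0$ changes only the phases of nonzero matrix elements. In Eq. (2) it rotates $W$ by $2\phi$ at site $0$ alone. The clean block $\sum_xxF(0,x)F(x,0)$ is proportional to $\sigma_x$, so the total marker changes by $-2\nu\sin^2\phi$.

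## III. Topological materials with a finite density of impurities

### A. Effective medium and main theorem

From now on $D\ge2$. Fix a compatible, translation-invariant critical Hamiltonian $H_c$ satisfying the *cone condition*

$$\|H_c(k)^{-1}\|\le C_0/d(k), \tag{5}$$

where $d(k)$ is the distance to a nonempty set of at most $C_0$ points of the Brillouin zone. Then $H_c(k)^{-1}$ is integrable, so its Fourier transform $G_c(x)$ is bounded and tends to zero at infinity.

Fix a compatible Hermitian impurity $V$ of finite support, with translates $V_x$. It may contain potentials, hopping or pairing. We study

$$H=H_0+\sum_xu_xV_x,\qquad u_x=u\chi_x+\tau\zeta_x. \tag{6}$$

Here $\chi_x=1$ with probability $n$ and $\chi_x=0$ otherwise. The $\zeta_x$ are uniform on $[-1,1]$, and all variables are independent. The term $\tau\zeta_x$ is a weak continuous background.

Regard $v=uV$ as an $r\times r$ matrix on the support of $V$. Let $g(x-y)$ be the block of $G_c$ between the supports of $V_x$ and $V_y$. For a finite set $\mathcal X$, put $g_{\mathcal X}=(g(x-y))_{x,y\in\mathcal X}$.

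We call $u$ *nonresonant* if $1+g_{\mathcal X}v$ is invertible for every finite $\mathcal X$, with $v$ acting blockwise. Each determinant is a polynomial in $u$ equal to $1$ at $u=0$, so only countably many strengths are resonant. Define the compatible Hermitian operators

$$T=v\,[1+g(0)v]^{-1},\qquad H_*=H_0+n\sum_xT_x. \tag{7}$$

**Theorem 2.** *Fix $H_c$, $V$, a nonresonant $u$, a range $R_0$ and $1<\alpha<2$. For all sufficiently small $\varepsilon$ the following holds, with $\delta=\varepsilon^\alpha$.*

*Let $H_0$ be compatible and translation invariant, with range at most $R_0$. Suppose*

$$\|H_0-H_c\|\le\varepsilon,\qquad 0<n\le\varepsilon,\qquad \operatorname{spec}H_*\cap(-\delta,\delta)=\emptyset.$$

*If $D=2$, suppose also that $H_*$ satisfies the cone condition with constant $C_0$, or that $\alpha<3/2$. Choose the background and the Fermi energy $E$ in one of two ways:*

*(a) $e^{-1/\varepsilon}\le\tau\le\varepsilon^2$ and $E=0$;*

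*(b) $D$ is even, $\tau=0$, and $E\in[-\delta/4,\delta/4]$ lies outside a deterministic set of measure at most $e^{-1/\varepsilon}$.*

*Then the marker of $H-E$ is almost surely well defined, and its average over growing cubes converges almost surely to*

$$\overline{\mathcal C}=\nu(H_*). \tag{8}$$

The host $H_0$ may be gapless, or lie in a different phase from $H_*$. Below, the constants $C,c$ depend only on the fixed data.

### B. Gap of a finite doped region

For $\Lambda\subset\mathbb Z^D$, keep the impurities in $\Lambda$ and fill its complement with the effective medium:

$$H^\Lambda=H_0+\sum_{x\in\Lambda}u_xV_x+n\sum_{x\notin\Lambda}T_x. \tag{9}$$

For finite $\Lambda$ this is a finite compatible impurity in the host $H_*$, as in Theorem 1.

**Lemma 1.** *Fix $K>0$. For small $\varepsilon$ and every $\Lambda$ with $|\Lambda|\le\varepsilon^{-K}$, the operator $H^\Lambda$ has no spectrum in $[-\delta/2,\delta/2]$, with probability at least $1-\varepsilon^K$.*

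The proof is in Appendix A.

### C. Decay of the Fermi projector

Absorb $E$ into the Hamiltonians, and set

$$q=(D+2)^2,\quad b=4(D+2),\quad p=bq,\quad L_0=\lceil\varepsilon^{-5}\rceil,\quad L_{j+1}=L_j^b,$$

$$a_j=\exp(L_j^{1/4}),\qquad e_j=\exp(-L_j^{1/2}).$$

A site $x$ is *$j$-good* for $H$ if, for all real $\omega$ and all $\psi\in\ell^2$,

$$|\psi(x)|\le a_j\max_{|y-x|\le L_j}|f(y)|+e_j\max_{|y-x|\le L_j}|\psi(y)|,\qquad f=(H-i\omega)\psi. \tag{10}$$

Otherwise it is *$j$-bad*. The same definition applies to $H^\Lambda$.

**Lemma 2.** *Under the hypotheses of Theorem 2, each site is $j$-bad for $H$ with probability at most $L_j^{-p}$, for every $j\ge0$.*

The proof is in Appendix B. By Borel–Cantelli, almost surely every site is good at all large scales. Equation (10) then excludes an eigenvalue at zero. Hence

$$F=\frac1\pi\int_0^\infty[R(\omega)+R(-\omega)]\,d\omega,\qquad R(\omega)=(H-i\omega)^{-1}, \tag{11}$$

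in the strong sense.

With probability at least $1-2L_j^{-p}$, a given site $x$ is $i$-good for all $i\ge j$. On this event, Eq. (10) applied to the columns of $R(\omega)$ gives

$$\|R(\omega;x,y)\|\le a_i+\frac{e_i}{|\omega|}\quad(i\ge j),\qquad \|R(\omega;x,y)\|\le\frac{e_j}{|\omega|}\quad(|x-y|>L_j). \tag{12}$$

In Eq. (11), use the first bound on each interval $[e_{i+1},e_i]$ and the second on $[e_j,1/e_j]$. Beyond $1/e_j$, use $\|R(\omega)+R(-\omega)\|\le C/\omega^2$. For $|x-y|>L_j$ this yields

$$\|F(x,y)\|\le C\sum_{i\ge j}e_i\big(a_i+L_{i+1}^{1/2}\big)\le Ce_j^{1/2}.$$

Off this event we use $\|F\|=1$. Choosing $j$ with $L_j<|x-y|\le L_{j+1}$, we obtain

$$\mathbb E\|F(x,y)\|\le3|x-y|^{-q}\qquad(|x-y|>L_0). \tag{13}$$

Now let $\Lambda$ be the cube of radius $L=L_0^q$. Let $\Omega$ be its gap event from Lemma 1, with $K$ chosen so that $\mathbb P(\Omega)\ge1-L_0^{-p}$. Suppose $x$ is farther than $2L_0$ from $\Lambda^c$.

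The columns of $R-R^\Lambda$ solve $(H-i\omega)\psi=0$ within distance $L_0$ of $x$. If $x$ is good at all scales, Eq. (10) bounds $\|(R-R^\Lambda)(\omega;x,y)\|$ by $2e_0/|\omega|$. For $|\omega|\le e_0$ we use instead the first bound of Eq. (12), together with $\|R^\Lambda\|\le4/\delta$ on $\Omega$. The same integration gives, for every $y$,

$$\mathbb E\big[1_\Omega\|(F-F^\Lambda)(x,y)\|\big]\le CL_0^{-p}. \tag{14}$$

### D. Value of the average marker

Put $s=D^2+D$. In Eq. (2), at most $C\ell^{D^2}$ loops have all links of length at most $\ell$, and their determinants are at most $C\ell^D$. Each trace is bounded by $N$ times the norm of $F$ on the longest link.

By Eq. (13) and a dyadic sum, the loops with a link longer than $L_0$ contribute at most $CL_0^{s-q}$ in absolute mean. Thus $\mathcal C(x)$ is integrable, and the ergodic theorem gives $\overline{\mathcal C}=\mathbb E\,\mathcal C(0)$.

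We use the index theorems of Refs. [5–7] in the following form. Suppose a stationary ergodic, compatible Hermitian involution $F$ satisfies

$$\sum_x(1+|x|)\big(\mathbb E\|F(0,x)\|^{D+1}\big)^{1/(D+1)}<\infty. \tag{15}$$

For even $D$, the top Chern number of $P$ in each eigenspace of $W$ is then an integer. For odd $D$, the winding number of the off-diagonal block of $F$ is an integer.

The mean of Eq. (2) is a fixed multiple of the difference of these Chern numbers, or of this winding number. Equation (13) and $\|F\|=1$ imply Eq. (15), because $q>(D+1)^2$. So $\overline{\mathcal C}$ and $\nu_*=\nu(H_*)$ are integer multiples of one constant independent of $\varepsilon$. It remains to show that they are close.

On $\Omega$, Theorem 1 gives

$$\sum_x[\mathcal C^\Lambda(x)-\nu_*]=0. \tag{16}$$

By Eq. (3) and $\delta\ge L_0^{-2/5}$, both $F^\Lambda$ on $\Omega$ and $\operatorname{sgn}H_*$ obey the bound in Eq. (13) without the expectation. We split the sum into three regions.

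1. Inside $\Lambda$, farther than $(D+2)L_0$ from its boundary, use Eq. (14) for loops with all links at most $L_0$ and the tail bound for the rest. This gives $|\mathbb E[1_\Omega\mathcal C^\Lambda(x)]-\overline{\mathcal C}|\le CL_0^{s-q}$.
2. Within $(D+2)L_0$ of the boundary there are at most $CL^{D-1}L_0$ sites. Each of $|\mathcal C^\Lambda(x)|$, $|\nu_*|$ and $|\overline{\mathcal C}|$ is at most $CL_0^s$.
3. At a larger distance $\ell$ outside $\Lambda$, Eq. (3) and the resolvent identity give $|\mathcal C^\Lambda(x)-\nu_*|\le C\delta^{-C}e^{-c\delta\ell}$. These sites contribute at most $CL^{D-1}$ in total.

Multiply Eq. (16) by $1_\Omega$, take the expectation and divide by $|\Lambda|$. The result is

$$|\overline{\mathcal C}-\nu_*|\le CL_0^{s+1-q}=CL_0^{-3D-3}.$$

For small $\varepsilon$ the two quantized values must coincide. This proves Theorem 2. ∎

## IV. Critical density in prototype models

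### A. Mass impurities in any dimension

Consider the lattice Dirac model

$$H_0(k)=2\sum_{j=1}^D\sin k_j\,\Gamma_j+[M+\mu(k)]\Gamma_0,\qquad \mu(k)=2\sum_{j=1}^D(1-\cos k_j). \tag{17}$$

For small $|M|$ it satisfies the cone condition uniformly, and its spectrum is at distance at least $|M|/2$ from zero. It has $|\nu|=1$ for small $M<0$ and $\nu=0$ for $M>0$.

Take $H_c$ at $M=0$ and $V=\Gamma_0$ on one unit cell. The terms odd in $k$ integrate to zero, so $g(0)=g_D\Gamma_0$ with

$$g_D=\int\frac{d^Dk}{(2\pi)^D}\,\frac{\mu(k)}{\mu(k)^2+4\sum_j\sin^2k_j}. \tag{18}$$

Every $u>0$ is nonresonant. Indeed, $\Gamma_j\Gamma_0$ is anti-Hermitian, so the Hermitian part of $H_c(k)^{-1}\Gamma_0$ is the nonnegative integrand of Eq. (18). The Hermitian part of $1+g_{\mathcal X}v$ is therefore at least $1$.

The effective medium is Eq. (17) with the mass

$$M_*=M+\frac{nu}{1+g_Du}. \tag{19}$$

**Corollary.** *Fix $D\ge2$, $u>0$ and $1<\alpha<2$. There is $n_0>0$ such that, for all sufficiently small $M<0$,*

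$$|\overline{\mathcal C}|=\begin{cases}1,&0<n\le n_c-|M|^\alpha,\\[2pt]0,&n_c+|M|^\alpha\le n\le n_0,\end{cases}\qquad n_c=|M|\Big(\frac1u+g_D\Big). \tag{20}$$

*The background and Fermi energy are chosen as in Theorem 2, with $\varepsilon=|M|+n$ and any fixed exponent $\alpha'\in(\alpha,2)$.*

*Proof.* If $n\le2n_c$, then $\varepsilon\le C|M|$ and $|M_*|\ge c|M|^\alpha$. If $n\ge2n_c$, then $M_*\ge c\varepsilon$. In both cases $|M_*|/2\ge\varepsilon^{\alpha'}$ for small $\varepsilon$, so Theorem 2 applies. ∎

Since $\xi\propto1/|M|$, a correlation volume holds of order $\xi^{D-1}$ impurities at the transition. Topological order thus survives strong impurities far closer together than $\xi$, down to a spacing of order $\xi^{1/D}$. Any crossover with a nonquantized marker is confined to a window of relative width $O(|M|^{\alpha-1})$. For $D=3$ this applies to the four-band topological insulator, with $W=\Gamma_4$.

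### B. 2D classes A and AII

For $D=2$, Eq. (17) is the Chern insulator of Ref. [3] at $t=t'=1$, and also each spin block of its Bernevig–Hughes–Zhang model. With $y_j=2-\cos k_j$, the integrand of Eq. (18) is $(y_1+y_2-2)/[4(y_1y_2-1)]$. Using the symmetry between $y_1$ and $y_2$ and integrating over $k_2$ gives

$$g_2=\frac12\int_0^{2\pi}\frac{dk}{2\pi}\sqrt{\frac{1-\cos k}{5-3\cos k}}=\frac1{2\pi}\int_{-1}^1\frac{dy}{\sqrt{4-3y^2}}=\frac1{3\sqrt3}.$$

For a nonresonant potential impurity, $V=1$, Eq. (7) gives $T=u(1-g_2u\Gamma_0)/(1-g_2^2u^2)$. Subtract the constant $nu/(1-g_2^2u^2)$ from $H_0$, so that the Fermi level follows the Dirac point. Theorem 2 then applies with

$$M_*=M-\frac{ng_2u^2}{1-g_2^2u^2}.$$

Potential impurities with $0<|u|<3\sqrt3$ can therefore make a trivial host topological, whereas stronger ones push it toward the trivial phase. For small $u$ this reduces to the Born shift of Ref. [10].

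### C. Remarks on the remaining cases

Theorem 2 does not cover resonant strengths, and its threshold on $\varepsilon$ depends on $u$. It does not describe the interior of the transition window or disorder that violates Eq. (1). We expect impurity pairs to shift the boundary at order $n^2$, up to logarithms, so that $\alpha>2$ is unattainable with Eq. (7), but we do not prove this. For chiral chains in 1D, the boundary is already known from Lyapunov exponents [15].

## V. Conclusions

A finite impurity that respects $W$ conserves the total marker exactly, in every dimension and at any strength. At a small finite density, the average marker equals the invariant of the $T$-matrix effective medium. For lattice Dirac models this gives an explicit critical density proportional to $1/\xi$, with a transition window that is asymptotically narrow. The sum rule links the two statements: a large doped region embedded in the correct effective medium is just one finite impurity. Extending the argument to resonant strengths, where impurity bands can themselves be topological [11], remains open.

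## Appendix A: Proof of the finite-region gap

We first set $\tau=0$ and expand around $H_*$, as in multiple-scattering theory [12]. Starting a localization proof from a renormalized medium has a precedent at weak disorder in Ref. [16].

**Resolvent bounds.** Let $\eta=\varepsilon^{1-\beta}$, with a small $\beta>0$ fixed below, and $G=(H_*-i\eta)^{-1}$. Let $(B\psi)(x)\in\mathbb C^r$ be the restriction of $\psi$ to the support of $V_x$. Put $\mathcal G=BGB^\dagger$, and let $\widetilde{\mathcal G}$ be $\mathcal G$ with its diagonal blocks removed.

Write $Y\prec y$ if $(\mathbb EY^m)^{1/m}\le C_{m,\gamma}\,\varepsilon^{-\gamma}y$ for all $m\ge1$ and $\gamma>0$. This relation absorbs logarithms. It is preserved by sums, products, averages, and maxima over polynomially many variables. By Markov's inequality, $Y\prec\varepsilon^c$ implies $Y=o(1)$ outside an event of probability smaller than any fixed power of $\varepsilon$.

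Since $H_*=H_c+O(\varepsilon)$, Eq. (5) gives

$$\|\partial_k^mG(k)\|\le\frac{C_m}{(d+\eta)^{m+1}},\qquad \|G(k)-H_c(k)^{-1}\|\le\frac{C\eta}{d(d+\eta)}.$$

Integration, Parseval's identity and integration by parts yield

$$\|\mathcal G(x)-g(x)\|\prec\eta,\quad \sum_x\|\mathcal G(x)\|^2\prec1,\quad \|\mathcal G(x)\|\prec\frac1{1+|x|},\quad \sum_x\|\mathcal G(x)\|\prec\frac1\eta. \tag{A1}$$

For the last bound, use $\|\mathcal G(x)\|\le C\eta^{D-m-1}|x|^{-m}$, with $m=D$ for $0<|x|\le1/\eta$ and $m=D+1$ beyond.

**Single-site scattering.** We have $H^\Lambda=H_*+B^\dagger wB$, where $w_x=\chi_xv-nT$ on $\Lambda$. All impurity indices are now restricted to $\Lambda$. Put $t_x=w_x[1+\mathcal G(0)w_x]^{-1}$.

If $\chi_x=1$, then $\|t_x-T\|\prec\eta$. Otherwise $t_x=-nT+O(n^2)$. The terms of order $n$ cancel in the mean, so

$$\|t_x\|\le C,\qquad \mathbb E\|t_x\|^2\le C\varepsilon,\qquad \|\mathbb Et_x\|\prec\varepsilon\eta. \tag{A2}$$

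Write $t=\rho h\rho$ with $\rho_x=\chi_x+\sqrt n\,(1-\chi_x)$, so that $\|h\|\le C$. We have $1+\mathcal Gw=(1+\widetilde{\mathcal G}t)(1+\mathcal G(0)w)$. Whenever $1+\rho\widetilde{\mathcal G}\rho h$ is invertible, it follows that

$$\mathcal T:=w(1+\mathcal Gw)^{-1}=\rho h(1+\rho\widetilde{\mathcal G}\rho h)^{-1}\rho=t-t\widetilde{\mathcal G}t+t\widetilde{\mathcal G}\,\mathcal T\,\widetilde{\mathcal G}t. \tag{A3}$$

**Concentration.** We use the matrix Bernstein inequality [17]. Let $S_y$ be independent, centered $d_1\times d_2$ matrices with $\|S_y\|\le\lambda$. Let $\varsigma^2$ bound the norms of $\sum\mathbb ES_yS_y^\dagger$ and $\sum\mathbb ES_y^\dagger S_y$. Then

$$\mathbb P\Big(\big\|\textstyle\sum_yS_y\big\|\ge z\Big)\le(d_1+d_2)\exp\Big(-\dfrac{z^2}{2\varsigma^2+2\lambda z/3}\Big).$$

All our dimensions can be taken at most $r|\Lambda|$, so $\|\sum S_y\|\prec\varsigma+\lambda$.

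For an operator $X$ into $\ell^2(\Lambda;\mathbb C^r)$, define the row norm $|X|=\max_y\|1_yX\|$. For deterministic operators and any $S\subset\Lambda$,

$$\|X_1^\dagger1_StX_2\|\prec\varepsilon\eta\|X_1\|\|X_2\|+\sqrt\varepsilon\,\big(\|X_1\|\,|X_2|+|X_1|\,\|X_2\|\big)+|X_1|\,|X_2|, \tag{A4}$$

$$\|1_S\rho X\|\prec\sqrt\varepsilon\,\|X\|+|X|. \tag{A5}$$

For Eq. (A4), take $S_y=X_1^\dagger1_y(t_y-\mathbb Et_y)X_2$. Then $\mathbb ES_yS_y^\dagger\le C\varepsilon|X_2|^2X_1^\dagger1_yX_1$, and similarly in the other order. For Eq. (A5), apply the inequality to the centered part of $\sum_{y\in S}\rho_y^2X^\dagger1_yX$, whose mean has norm at most $2\varepsilon\|X\|^2$.

**Impurity clusters.** We claim that, outside an event of probability $O(\varepsilon^{K+1})$,

$$\|(1+\rho\widetilde{\mathcal G}\rho h)^{-1}\|\le C. \tag{A6}$$

Since $\|\rho-\chi\|\le\sqrt\varepsilon$, Eqs. (A1) and (A5) give $\|\rho\widetilde{\mathcal G}\rho-\chi\widetilde{\mathcal G}\chi\|\prec\varepsilon/\eta+\sqrt\varepsilon$.

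Join two impurities if their distance is at most $\ell=\varepsilon^{-1/(2D)}$, and call the connected components clusters. The scalar Bernstein inequality and Eq. (A1) give

$$\max_x\sum_{|y-x|>\ell}\chi_y\big(\|\mathcal G(x-y)\|+\|\mathcal G(y-x)\|\big)\prec\varepsilon/\eta+1/\ell.$$

By the Schur test, the coupling between different clusters has norm $o(1)$.

Counting spanning trees bounds the probability of a cluster with more than $m$ members by $C_m|\Lambda|(\varepsilon\ell^D)^m\le C_m\varepsilon^{m/2-K}$. Fix $m\ge4K+2$. Up to an error $o(1)$, the operator inverted in Eq. (A6) is then the identity on empty sites, and on each cluster $\mathcal X$ it is

$$1+[g_{\mathcal X}-g(0)]T=(1+g_{\mathcal X}v)[1+g(0)v]^{-1}.$$

These matrices have uniformly bounded inverses for $|\mathcal X|\le m$. Otherwise, take a sequence along which the inverses diverge. Pass to a subsequence of fixed size in which each relative position is constant or tends to infinity. Since $g(x)\to0$, the matrices converge to a direct sum of matrices of the same form. These are invertible by nonresonance, a contradiction. This proves Eq. (A6).

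**Low-energy states.** Define

$$A=\eta^{1/2}\,[H_*^2(H_*^2+\eta^2)]^{-1/4},\qquad X=1_\Lambda BA.$$

Then $\|X\|\le C\delta^{-1/2}$ and

$$|X|^2\le C\eta\int\frac{\|H_*(k)^{-1}\|}{d(k)+\eta}\,d^Dk.$$

The region $d\ge C\varepsilon$ contributes $\prec\eta$, and its complement at most $C\varepsilon^D/\delta$. If $H_*$ satisfies the cone condition, the whole expression is $\prec\eta$. Hence $|X|^2\prec\theta$, where $\theta=\eta$ in that case or if $D\ge3$, and $\theta=\eta+\varepsilon^2/\delta$ otherwise.

Put $\kappa^2=\eta\theta/\delta$. This equals $\varepsilon^{2-\alpha-2\beta}$, plus $\varepsilon^{3-2\alpha-\beta}$ in the last case. The hypotheses on $\alpha$ allow us to fix $\beta$ so that $\kappa\le\varepsilon^c$. Since $\delta\le\varepsilon\le\eta\le\theta\le1$, Eq. (A4) gives

$$\|X^\dagger tX\|\prec\eta^2/\delta+\kappa+\theta\le3\kappa. \tag{A7}$$

For the other terms of Eq. (A3) we decouple by a random partition [18]. The matrix $\widetilde{\mathcal G}$ is four times the average of $1_S\mathcal G1_{\Lambda\setminus S}$ over all $S\subset\Lambda$. For fixed $S$, let $Z=1_S\mathcal G1_{\Lambda\setminus S}\,tX$. Then

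$$\|Z\|\prec(\theta/\delta)^{1/2},\qquad |Z|\prec\theta^{1/2}. \tag{A8}$$

The first bound is Eq. (A4) with $\|X_1\|\le C/\eta$ and $|X_1|\prec1$. For the second, apply Bernstein's inequality to each row. Its mean is $\prec\varepsilon\eta\delta^{-1/2}\le\eta$, while $\lambda\prec\theta^{1/2}$ and $\varsigma^2\le C\varepsilon|X|^2\sum_y\|\mathcal G(y)\|^2\prec\varepsilon\theta$.

The operator $Z$ is independent of the variables in $S$, and it obeys the bounds on $X$ used in Eq. (A7). Conditionally on $Z$, Eqs. (A4) and (A5) therefore give $\|X^\dagger tZ\|\prec\kappa$ and $\|\rho Z\|\prec\kappa$. Average over $S$, and repeat the argument for the adjoints:

$$\|X^\dagger t\widetilde{\mathcal G}tX\|+\|\rho\widetilde{\mathcal G}tX\|+\|X^\dagger t\widetilde{\mathcal G}\rho\|\prec\kappa.$$

With Eqs. (A3), (A6) and (A7), this shows that $\|X^\dagger\mathcal TX\|=o(1)$ outside an event of probability $O(\varepsilon^{K+1})$.

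**Real energies.** For real $|E'|\le2\delta/3$, the spectral theorem gives $(H_*-E')^{-1}=G+AUA$ with $\|U\|\le6$. Thus $H^\Lambda-E'$ is invertible if and only if

$$1+\mathcal Gw+XUX^\dagger w=(1+XUX^\dagger\mathcal T)(1+\mathcal Gw)$$

is invertible. This is the case because $\|UX^\dagger\mathcal TX\|<1$.

Restoring the background changes $H^\Lambda$ by $O(\varepsilon^2)=o(\delta)$ in norm. Lemma 1 follows. ∎

## Appendix B: Multiscale analysis

The scheme is that of Refs. [19]. The impurity $V$ need not have a definite sign, so in case (a) we follow Bourgain's idea [20] of replacing the Wegner estimate by a bound on the small values of an analytic function.

In case (a) we prove Lemma 2 for $H^\Lambda$ with arbitrary deterministic $\Lambda\subset\mathbb Z^D$. In case (b) we treat only $\Lambda=\mathbb Z^D$. Whether $x$ is $j$-good depends only on $\Lambda$ and the $u_y$ within distance $2L_j$ of $x$.

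**Initial scale.** Truncate $\Lambda$ to the cube of radius $2L_0$ about $x$. By Lemma 1, with probability at least $1-L_0^{-p}$ the Fermi energy is at distance at least $\delta/4$ from the spectrum.

Let $\Pi$ be the indicator of the cube of radius $L_0/2$ about $x$. Then

$$\Pi\psi=(H^\Lambda-i\omega)^{-1}\big(\Pi f+[H^\Lambda,\Pi]\psi\big). \tag{B1}$$

By Eq. (3),

$$|\psi(x)|\le C\delta^{-D-1}\max|f|+C\delta^{-1}L_0^De^{-c\delta L_0}\max|\psi|.$$

Since $\delta L_0\ge L_0^{3/5}$, the site $x$ is $0$-good.

**Bad sites.** Assume the claim at scale $\ell=L_j$, and let $L=\ell^b$ and $J=3b$. "Good" now means $j$-good. Truncate $\Lambda$ to the cube of radius $2L$ about $x$.

In case (a), the sites farther than $3L$ from $x$ see only $H_*$. They are good by the induction hypothesis for $\Lambda=\emptyset$. In case (b) we consider only the sites within distance $L$ of $x$, for which the truncation has no effect.

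By independence, the probability of finding $J$ bad sites at mutual distances above $4\ell$ is at most

$$(CL^D\ell^{-p})^J\le CL^{-3p/2}.$$

Outside this event, all bad sites under consideration lie within $4\ell$ of some $J$-tuple $Y$ in the cube of radius $3L$.

We next show that, after discarding a further event of probability at most $L^{-p}/2$,

$$\|(H^\Lambda)^{-1}\|\le\exp(C\ell^{D+1}). \tag{B2}$$

**Case (a).** For each $J$-tuple $Y$ in that cube, let $S_i(Y)$ be the set of sites within $10i\ell$ of $Y$. Call $S_i(Y)$ *blocked* if no reassignment of the $u_y$ on $S_i\cap\Lambda$, with $|u_y|\le|u|+1$, makes all sites within $2\ell$ of $S_i$ good.

This event depends only on the variables in $S_{i+1}\setminus S_i$, so the events for different $i$ are independent. Each has probability at most $C\ell^{D-p}$, because the actual values are one permitted assignment. Since $(b+1)D\le p/2$, the probability that some tuple has all of $S_1,\dots,S_J$ blocked is at most

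$$(CL^D\ell^{D-p})^J\le CL^{-3p/2}.$$

Outside this event, choose a tuple covering the bad sites and an unblocked set $S=S_i(Y)$. After the reassignment every site is good. Summing Eq. (10) in $\ell^2$, the modified operator $H'$ satisfies

$$\|\psi\|\le(2\ell+1)^{D/2}\big(a_j\|H'\psi\|+e_j\|\psi\|\big).$$

Hence $\|H'^{-1}\|\le e^\ell$. Call a set $S$ *repairable* if some permitted reassignment on it achieves this bound. That property depends only on the variables outside $S$.

Fix any of the at most $CL^{DJ}$ candidate sets $S$. Condition on the variables outside $S$ and on all $\chi_y$. If $S$ is repairable, fix a repair $u'$ and define

$$\Delta(\zeta)=\det\big(1+BH'^{-1}B^\dagger w'\big),\qquad w'_y=(u\chi_y+\tau\zeta_y-u'_y)V,$$

with indices in $S\cap\Lambda$. The matrix has size $m\le C\ell^D$, and $\Delta$ is a polynomial of degree at most $m$. It equals $1$ at a real point of maximum norm at most $C/\tau\le Ce^\ell$.

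By Chebyshev's growth bound, a real polynomial of degree $m$ bounded by $1$ on $[-1,1]$ is bounded by $(2|z|)^m$ at real $|z|\ge1$. Apply this on the line through the origin and that point. It gives $\max|\operatorname{Re}\Delta|\ge(Ce^\ell)^{-m}$ on the cube $|\zeta_y|\le1$.

The Brudnyi–Ganzburg inequality [21] states that a real polynomial $\Phi$ of degree at most $m$ in $d'$ variables obeys

$$\sup_{\mathcal B}|\Phi|\le\big(4d'|\mathcal B|/|\mathcal E|\big)^m\sup_{\mathcal E}|\Phi|$$

for every subset $\mathcal E$ of positive measure of a convex body $\mathcal B$. Consequently $|\Delta|\ge(Ce^{2\ell})^{-m}$, except with conditional probability $C\ell^De^{-\ell}$.

An invertible $m\times m$ matrix satisfies $\|\mathsf M^{-1}\|\le\|\mathsf M\|^{m-1}/|\det\mathsf M|$. With the resolvent identity, the lower bound on $|\Delta|$ therefore gives Eq. (B2). The union over $S$ costs $CL^{DJ}\ell^De^{-\ell}=o(L^{-p})$.

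**Case (b).** Restore the energy variable. The difference $H^\Lambda-H_*$ has rank at most $CL^D$, so $H^\Lambda$ has at most $CL^D$ eigenvalues in $(-\delta,\delta)$. Therefore

$$\int_{-\delta/4}^{\delta/4}\mathbb P\big[\operatorname{dist}(E,\operatorname{spec}H^\Lambda)<e^{-\ell}\big]\,dE\le CL^De^{-\ell}.$$

The probability exceeds $L^{-p}/2$ only on a set of energies of measure at most $CL^{D+p}e^{-\ell}$. By stationarity this set does not depend on $x$. Its union over all scales has measure at most $e^{-1/\varepsilon}$, and is the exceptional set of Theorem 2. For all other energies, Eq. (B2) holds with the required probability.

**Next scale.** Divide the region $L/4\le|y-x|\le3L/4$ into $2J+1$ shells of equal width. The $4\ell$-neighborhood of each point of $Y$ meets at most two shells, so one shell contains only good sites. Let $\Pi$ be the indicator of the cube whose boundary bisects that shell.

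Starting within the hopping range of this boundary, we can iterate Eq. (10) a total of $I=\lfloor L/(20J\ell)\rfloor$ times without leaving the shell. At these sites,

$$|\psi|\le2a_j\max|f|+e_j^I\max|\psi|,$$

with maxima over $|y-x|\le L$. Self-adjointness extends Eq. (B2) to $(H^\Lambda-i\omega)^{-1}$, so Eq. (B1) yields

$$|\psi(x)|\le\exp(C\ell^{D+1})\big(\max|f|+e_j^I\max|\psi|\big).$$

We have $a_{j+1}=\exp(\ell^{D+2})$ and $I\ge c\ell^{b-1}\gg L^{1/2}+\ell^{D+1}$. Hence $x$ is $(j+1)$-good. The discarded events have total probability at most $L^{-p}$, which completes the induction. ∎

## References

1. R. Bianco and R. Resta, Phys. Rev. B **84**, 241106 (2011).
2. W. Chen, *Universal topological marker*, arXiv:2209.10703.
3. L. A. Oliveira and W. Chen, *Robustness of topological order against disorder*, arXiv:2401.02270.
4. *Topological marker in three dimensions based on kernel polynomial method*, arXiv:2512.03022.
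5. J. Bellissard, A. van Elst and H. Schulz-Baldes, J. Math. Phys. **35**, 5373 (1994).
6. E. Prodan, B. Leung and J. Bellissard, J. Phys. A **46**, 485202 (2013).
7. E. Prodan and H. Schulz-Baldes, arXiv:1402.5002; *Bulk and Boundary Invariants for Complex Topological Insulators* (Springer, 2016), Chap. 6.
8. G. Panati, C. Rojas-Molina and V. Rossi, *Dynamical delocalization in disordered 2D Chern insulators*, arXiv:2604.27194.
9. G. Bal, *Homogenization theory of topological Anderson insulators: genuine gaps and pseudo-gaps*, arXiv:2610.38150; see also G. Bal and T. Dang, arXiv:2311.15678.
10. C. W. Groth, M. Wimmer, A. R. Akhmerov, J. Tworzydło and C. W. J. Beenakker, Phys. Rev. Lett. **103**, 196805 (2009).
11. A. Seth and I. Kimchi, arXiv:2609.09118; S. Pachhal, A. Hasan and A. Agarwala, arXiv:2606.30917; P. Ding and R. Queiroz, arXiv:2610.30241.
12. R. J. Elliott, J. A. Krumhansl and P. L. Leath, Rev. Mod. Phys. **46**, 465 (1974).
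13. M. Aizenman and S. Warzel, *Random Operators* (AMS, 2015), Chap. 10.
14. A. Kitaev, Ann. Phys. **321**, 2 (2006), Appendix C.
15. I. Mondragon-Shem, T. L. Hughes, J. Song and E. Prodan, Phys. Rev. Lett. **113**, 046802 (2014).
16. A. Elgart, Duke Math. J. **146**, 331 (2009).
17. J. A. Tropp, Found. Comput. Math. **12**, 389 (2012), Theorem 1.6.
18. J. Bourgain and L. Tzafriri, Israel J. Math. **57**, 137 (1987).
19. J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983); H. von Dreifus and A. Klein, Commun. Math. Phys. **124**, 285 (1989).
20. J. Bourgain, J. Stat. Phys. **134**, 969 (2009).
21. Yu. A. Brudnyi and M. I. Ganzburg, Math. USSR Izv. **7**, 345 (1973).
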